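\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\err}{\mathrm{err}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title{Count-Min sketches with conservative update:\\ phase transition and error floor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Count-Min sketch with conservative update hashes each key to $k$ out of $n$ counters. An arrival increments only the smallest of these counters, and their minimum is the estimate of the key's count. The number of increments per arrival depends on the state, which has made the accuracy of the sketch hard to determine.

For equally frequent keys we prove that every key in the 2-core of the hash hypergraph has long-run relative error at least $\varepsilon_k>0$, whatever the hypergraph. We deduce the conjecture of Fusy and Kucherov that, for every $k$, the average error has a phase transition at the peelability threshold. For $k\ge3$ the transition is discontinuous.

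For general key distributions, with few heavy keys and many light ones, we prove the ``waterfall'' law observed by Bianchi, Duffy, Leith and Shneer. After $M$ arrivals, a key of probability $p$ has estimate $(1+o(1))M\max\{p,\gamma_k\mu/n\}$, where $\mu$ is the total probability of the light keys. The stream may be arbitrarily long. The constant $\gamma_k$ is the speed of a mean-field limit, and $\gamma_k\sim k/\ln k$ for large $k$.
\end{abstract}

\section{Introduction}

The Count-Min sketch \cite{CM} is a standard data structure for approximate counting in data streams. Each key is assigned $k$ cells in an array of $n$ counters, and its count is estimated by the smallest of these $k$ counters. In the plain version an arrival increments all $k$ counters. Under {\em conservative update} \cite{EV,CoMa} it increments only those that attain the minimum. The estimate remains an upper bound on the true count, and it can only improve. The question is by how much.

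Two predictions have come out of experiments. The first concerns $\lambda n$ equally frequent keys. Fusy and Kucherov \cite{FK} conjectured a {\bf phase transition at the peelability threshold} $\lambda_k$ of the random hash hypergraph. Below $\lambda_k$ the average relative error should vanish, and above it the error should stay bounded away from $0$, however long the stream. The second concerns skewed streams with many keys. Bianchi, Duffy, Leith and Shneer \cite{BDLS} observed a {\bf waterfall}. Frequent keys are counted almost exactly, all other keys receive about the same estimate, called the {\em error floor}, and the floor is highest for uniform input.

We prove the first prediction in full, and the second in the asymptotic regime where the keys separate into heavy and light ones. Our approach is adapted from Stolyar's analysis \cite{St} of cancel-on-completion redundancy in parallel server systems. It rests on {\bf (a) monotonicity} and on {\bf (b) the fact that lagging counters advance faster than leading ones}.

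The main results are the following.

\begin{itemize}
\item Equally frequent keys.
\begin{itemize}
\item On any hypergraph, the long-run relative error of a key is $0$ if the key is outside the 2-core, and at least $\varepsilon_k>0$ if it is inside (Theorem~\ref{th-core}).
\item The conjecture of \cite{FK} holds for all $k$, and the transition is discontinuous for $k\ge3$ (Theorem~\ref{th-transition}).
\end{itemize}
\item General key distributions.
\begin{itemize}
\item The waterfall law holds for arbitrarily long streams, with the floor determined by a constant $\gamma_k$ (Theorem~\ref{th-waterfall}).
\item This constant is at most $k^2/(2k-1)$ and is asymptotic to $k/\ln k$ (Theorem~\ref{th-gamma}).
\end{itemize}
\end{itemize}

The closest earlier work is \cite{FK}. It proves that a typical key has vanishing error when $\lambda<\lambda_k$. It proves the supercritical statement for $k=2$, and notes that the proof extends to $k\ge3$ when the giant component has linearly more edges than vertices. For $k=3$ this requires $\lambda$ above approximately $0.94$, whereas $\lambda_3\approx0.818$. For $k=4$ the two values are $0.98$ and $0.772$. Further experiments appear in \cite{FK2}. Paper \cite{BDLS} develops a fluid model for the case where each arrival selects fresh random cells, and \cite{BM} gives computable bounds for that case. Other error estimates are derived in \cite{EF,BAN}. We know of no earlier proof of the waterfall law.

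\subsection{Discussion of the connection with redundancy systems}

Regard the cells as servers, and an arrival as a job with $k$ components of unit size which is canceled when one component completes. Conservative update is then exactly the workload update of the ``free'' system in \cite{St}. That paper, and its sequel \cite{St2} which studies the limiting speed of free systems, let every job select its servers afresh. In a sketch a key returns to the same cells each time. The counters are therefore not exchangeable given the hash sets, and their empirical distribution is not a Markov process.

We use no theorem of \cite{St}, but we borrow three of its ideas. The first is comparison with a system regulated at a boundary whose motion depends on which particles touch it (Section~\ref{sec-core}). The second is that property (b) keeps the distribution of counters from spreading, which can be quantified by quadratic Lyapunov functions (Sections~\ref{sec-mf} and \ref{sec-lower}). The third is to control long times by comparison with a system in which a small fraction of the particles is at infinity (Section~\ref{sec-waterfall}).

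\subsection{Paper layout}

Sections~\ref{sec-notation} and \ref{sec-model} give the notation and the model. The results are stated in Sections~\ref{sec-res1} and \ref{sec-res2}. Section~\ref{sec-mono} collects monotonicity properties. Sections~\ref{sec-core} and \ref{sec-transition} prove the results for equally frequent keys. Section~\ref{sec-mf} studies the mean-field limit, and Sections~\ref{sec-waterfall} and \ref{sec-gamma} prove the remaining results.

\section{Basic notation and terminology}
\label{sec-notation}

We write $y^+=\max\{y,0\}$, and $|A|$ for the cardinality of a set $A$. {\em W.h.p.} means with probability tending to $1$ as $n\to\infty$. Processes are right-continuous, and inequalities between vectors are componentwise. The integer $k\ge2$ is fixed, except in Theorem~\ref{th-gamma}. The symbols $C$ and $\kappa$ denote positive constants that depend only on $k$ and may change from line to line.

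\section{Model and asymptotic regimes}
\label{sec-model}

\subsection{Model}

There is a set $V$ of $n$ cells and a finite set of keys. Key $e$ has a {\em hash set} $V_e\subset V$ of $k$ cells. Cell $v$ holds a counter $c_v$, initially $0$. The {\em estimate} of key $e$ is $\hat c_e=\min_{v\in V_e}c_v$. An arrival of $e$ makes the simultaneous replacements
\begin{equation}\label{eq-update}
c_v\ \leftarrow\ \max\{c_v,\hat c_e+1\},\qquad v\in V_e.
\end{equation}
Let $o_e$ be the number of arrivals of $e$ so far. The {\em relative error} of $e$ is $R_e=(\hat c_e-o_e)/o_e$.

The {\em core} (or 2-core) $\cC$ is the largest set of keys such that each cell of each key in $\cC$ also belongs to another key in $\cC$. It is what remains after repeatedly deleting any key that has a cell shared with no other remaining key.

In a {\em Poisson stream} with rates $r_e$, the keys arrive according to independent Poisson processes $\Pi_e$ of these rates. An {\em $N$-balanced stream} contains each key exactly $N$ times, in uniformly random order. For the latter, $R_e$ refers to the end of the stream, and $\err_N$ is the average of $R_e$ over all keys.

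\subsection{Asymptotic regimes}

In the {\em proportional regime} there are $m=\lfloor\lambda n\rfloor$ keys, with $\lambda>0$ fixed. Their hash sets are independent and uniform, conditioned on being distinct. The conditioning event has probability bounded away from $0$. Let
$$
\lambda_k=\inf_{y>0}\frac{y}{k(1-e^{-y})^{k-1}}.
$$
For $\lambda>\lambda_k$ let $y$ be the largest root of $y=k\lambda(1-e^{-y})^{k-1}$, and put $\alpha_k(\lambda)=1-e^{-y}(1+y)>0$. It is known (\cite{Mol} for $k\ge3$, \cite{PW} for $k=2$) that the number of cells covered by the core, divided by $n$, converges in probability to $\alpha_k(\lambda)$. Each such cell is covered at least twice, so
\begin{equation}\label{eq-coresize}
|\cC|\ge\alpha_k(\lambda)n/k\quad\mbox{w.h.p.}
\end{equation}
For $k\ge3$ the root satisfies $y\ge(k\lambda)^{-1/(k-2)}$. Hence $\alpha_k(\lambda)$ stays bounded away from $0$ as $\lambda\downarrow\lambda_k$.

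In the {\em many-keys regime} the hash sets are independent and uniform. The stream consists of $M$ keys drawn independently from a distribution $(p_e)$. The key set, the distribution and $M$ all depend on $n$, subject to the following.

\begin{assumption}\label{as-main}
There is a set $\cH$ of $o(n)$ keys, called heavy, such that the other keys, called light, have total probability $\mu=\mu_n>0$ and
$$
\max_{e\notin\cH}p_e=o(\mu/n),\qquad M\mu/n\to\infty .
$$
\end{assumption}

For example, the conditions on $(p_e)$ hold for a Zipf distribution on $m$ keys with exponent in $[0,1]$, whenever $m/n\to\infty$. One takes $\cH$ to be the $\beta_nn$ most frequent keys, with $\beta_n\to0$ slowly.

\section{Main results for equally frequent keys}
\label{sec-res1}

\begin{thm}\label{th-core}
There is $\varepsilon_k\in(0,1)$, depending only on $k$, such that the following holds for any hash sets and a Poisson stream with all rates equal to $1$.

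(i) If $e\in\cC$, then $\pr\{\hat c_e(t)<(1+\varepsilon_k)t\}\le Ce^{-\kappa t}$ for all $t\ge0$.

(ii) If $e\notin\cC$, then $\hat c_e(t)/t\to1$ almost surely.
\end{thm}

Part (ii) is essentially contained in \cite{FK} and is included for contrast. In part (i) nothing depends on $n$ or on the degrees of the cells. The proof, given in Section~\ref{sec-core}, produces a very small $\varepsilon_k$, and we do not claim that it has the right order in $k$.

\begin{thm}\label{th-transition}
Consider the proportional regime with $N$-balanced streams. There is $f_k>0$, depending only on $k$, such that the following holds.

(i) If $\lambda>\lambda_k$, then
$$
\lim_{n\to\infty}\ \inf_{N\ge1}\ \pr\{\err_N\ge f_k\,\alpha_k(\lambda)/\lambda\}=1 .
$$
For $k\ge3$ this lower bound on the error does not tend to $0$ as $\lambda\downarrow\lambda_k$.

(ii) If $\lambda<\lambda_k$, then $\E\,\err_N\to0$ as $n,N\to\infty$.
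\end{thm}

Part (i) is the conjecture of \cite{FK}, including its uniformity in $N$. The proof is in Section~\ref{sec-transition}. We do not determine the exact error for fixed $\lambda>\lambda_k$.

\section{Main results for general key distributions}
\label{sec-res2}

Let $x_0(t)\equiv1$, and define $x_1,x_2,\ldots$ successively by
\begin{equation}\label{eq-ode}
x_j'=k\,x_{j-1}^{k-1}(x_{j-1}-x_j),\qquad j\ge1,
\end{equation}
with $x_j(0)=0$. Put $\bar x(t)=\sum_{j\ge1}x_j(t)$.

\begin{thm}\label{th-waterfall}
The limit $\gamma_k=\lim_{t\to\infty}\bar x(t)/t$ exists. Consider the many-keys regime under Assumption~\ref{as-main}, and let $z=z_n$ be any key chosen in advance, possibly with $p_z=0$. Then the estimate of $z$ at the end of the stream satisfies
$$
\frac{\hat c_z}{M\max\{p_z,\ \gamma_k\mu/n\}}\ \longrightarrow\ 1\quad\mbox{in probability}.
$$
\end{thm}

The proof is in Section~\ref{sec-waterfall}. No upper bound on $M$ is imposed. The floor $\gamma_k\mu M/n$ depends on the distribution only through $\mu\le1$. So, within this regime, it is highest for uniform input.

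\begin{thm}\label{th-gamma}
We have $1\le\gamma_k\le k^2/(2k-1)$, and $\gamma_k=(1+o(1))\,k/\ln k$ as $k\to\infty$.
\end{thm}

The proof is in Section~\ref{sec-gamma}. For comparison, a variance computation shows that in the same regime the plain sketch returns $(1+o(1))M(p_z+k\mu/n)$. Conservative update thus turns a sum into a maximum, and lowers the floor by a factor of about $\ln k$ when $k$ is large.

\section{Monotonicity and locality properties}
\label{sec-mono}

We allow counters to equal $\pm\infty$, and such values never change. The map \eqref{eq-update} is non-decreasing in $c$, lowers no counter, and commutes with adding an integer to all counters. Induction over arrivals gives the following.

\begin{lem}\label{lem-mono}
Raising the initial state, or inserting arrivals into the stream, can only raise the counters at all times.
\end{lem}

An arrival of $e$ raises $\hat c_e$ by exactly $1$. Therefore
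\begin{equation}\label{eq-own}
\hat c_e(t)-o_e(t)\ \mbox{ is non-decreasing in $t$.}
\end{equation}
For each $e\in\cC$ and each $v\in V_e$, fix another key of $\cC$ containing $v$. Let $\Gamma(e)$ be the set of keys so chosen. Then $e\notin\Gamma(e)$ and $1\le|\Gamma(e)|\le k$. Since $\hat c_e=c_v$ for some $v\in V_e$, at all times
\begin{equation}\label{eq-nbr}
\hat c_e\ge\min_{f\in\Gamma(e)}\hat c_f .
\end{equation}

Finally, $c_v$ reaches $j\ge1$ at the first arrival of a key $f$ containing $v$ that finds all cells of $f$ at level $j-1$ or higher. Call two keys adjacent if their hash sets intersect. Induction on $j$ gives the following.

\begin{lem}\label{lem-local}
The time at which $\hat c_e$ reaches $j$ is determined by the arrival times of the keys within distance $j$ of $e$.
\end{lem}

\section{Proof of Theorem~\ref{th-core}}
\label{sec-core}

Part (i) uses only \eqref{eq-own} and \eqref{eq-nbr}. The informal idea is as follows. We try to keep the estimates above a boundary that advances at speed $1+\epsilon$. Measured from the boundary, an estimate dominates the workload of a nearly critical queue, which is empty for a fraction of time of order $\epsilon$. When only one queue is empty, \eqref{eq-nbr} lifts the corresponding estimate at no cost. The boundary therefore has to pause only when two queues are empty at once. This costs order $\epsilon^2$, against a gain of $\epsilon$. In a large hypergraph some two queues are always empty, so the argument must be localized.

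We prove (i) in the following stronger form, which is needed in Section~\ref{sec-transition}.

\begin{lem}\label{lem-strong}
Let $\Pi_g$, $g\in\cC$, be independent Poisson processes of rate $1$. For each $e\in\cC$ and $t\ge0$ there are a deterministic set $\mathcal D$ of at most $e^{Ct}$ keys and an event of probability at least $1-Ce^{-\kappa t}$ with the following property. On this event, $\hat c_e(t)\ge(1+\varepsilon_k)t$ for every stream in which, for all $g\in\mathcal D$, the points of $\Pi_g$ in $[0,t]$ are among the arrivals of $g$.
\end{lem}

\subsection{Regulated queues}

Let $0<\epsilon\le1/(32k)$, to be fixed later, and let $a=1+\epsilon$. For $g\in\cC$ let $Q_g$ be the workload of a queue that starts at $1/\epsilon$, jumps by $1$ at the points of $\Pi_g$, and drains at speed $a$. That is,
$$
Q_g(t)=1/\epsilon+\Pi_g(t)-at+aI_g(t),
$$
where $I_g(t)$ is the time that $Q_g$ spends at $0$ during $[0,t]$.

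\begin{lem}\label{lem-queue}
For every $t$, $\pr\{Q_g(t)=0\}\le2\epsilon$. The probability that $Q_g$ visits $0$ in a given interval of length $L\ge1$ is at most $16\epsilon\sqrt L$.
\end{lem}

{\em Proof.} Let $Q^*$ be the stationary version, driven by $\Pi_g$ from an independent initial state. For this M/D/1 queue, $\pr\{Q^*=0\}=\epsilon/a$ and $\E Q^*=1/(2\epsilon)$. The event $\{Q^*(0)\le1/\epsilon\}$ has probability at least $1/2$ and is independent of $\Pi_g$. On it, $Q^*\le Q_g$ at all times. So it suffices to prove the bounds $\epsilon$ and $8\epsilon\sqrt L$ for $Q^*$. The first is immediate.

For a queue started empty, $a$ times the idle time in $[0,L]$ is at least $(L-\Pi_g(L))^+$. By H\"older's inequality,
$$
\E(L-\Pi_g(L))^+=\tfrac12\E|\Pi_g(L)-L|\ge\frac{L^{3/2}}{2(3L^2+L)^{1/2}}\ge\frac{\sqrt L}4 .
$$
For $Q^*$, $a$ times the mean idle time in an interval of length $2L$ equals $2\epsilon L$. The strong Markov property at the first visit to $0$ gives the second bound. $\Box$

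\subsection{One block of time}

Put
$$
L=(32k\epsilon)^{-2},\qquad \nu=4096k^2,\qquad T=\nu L=4/\epsilon^2 .
$$
Call a key $g$ {\em $i$-idle} if $Q_g$ visits $0$ during $[(i-1)L,iL]$. By Lemma~\ref{lem-queue} this has probability at most $1/(2k)$.

Fix $e\in\cC$ and let $U_\nu=\{e\}$. For $i=\nu,\ldots,1$, let $U_{i-1}$ be the smallest set that contains $U_i$, contains $\Gamma(g)$ for each $g\in U_i$, and contains $\Gamma(g)$ for each of its own $i$-idle members $g$. We construct these sets by adding keys one at a time, revealing $\Pi_g$ on $[0,T]$ only when $g$ is added. The processes revealed in this way are i.i.d.

At stage $i$, the number of new keys is at most $k|U_i|$ plus $k$ times the number of new $i$-idle keys. Whether a key is added at this stage is independent of its own process. Hence
$$
\E|U_{i-1}\setminus U_i|\le k\,\E|U_i|+\tfrac12\E|U_{i-1}\setminus U_i| ,
$$
and consequently
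\begin{equation}\label{eq-K}
\E|U_0|\le K:=(2k+1)^\nu .
\end{equation}

Let $J(t)$ be the amount of time in $[0,t]$ during which at least two keys of $U_0$ have empty queues. We claim that, from any finite initial state,
\begin{equation}\label{eq-boundary}
\hat c_e(T)\ge\min_{g\in U_0}\hat c_g(0)+aT-1/\epsilon-aJ(T),
\end{equation}
provided the stream contains the points of $\Pi_g$ for $g\in U_0$. The proof is in Section~\ref{sec-boundary}.

For an integer $D$, let $\mathcal G=\{|U_0|\le D,\ aJ(T)\le1/\epsilon\}$. On $\{|U_0|\le D\}$, $J(T)$ is at most the sum of the joint idle times over all pairs among the first $D$ revealed processes. (If fewer are revealed, complete the list with independent copies.) Each joint idle time has mean at most $4\epsilon^2T=16$. By Markov's inequality,
\begin{equation}\label{eq-bad}
\pr(\mathcal G^c)\le K/D+16D^2\epsilon .
\end{equation}

Define $(U,G)=(U_0,\ T+2/\epsilon)$ on $\mathcal G$, and $(U,G)=(\{e\},\ \Pi_e(T))$ on $\mathcal G^c$. By \eqref{eq-boundary} in the first case and \eqref{eq-own} in the second,
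\begin{equation}\label{eq-step}
\hat c_e(T)\ge G+\min_{g\in U}\hat c_g(0).
\end{equation}
Every key of $U$ can be reached from $e$ in at most $D$ steps along $\Gamma$, and \eqref{eq-step} needs only the arrivals of the keys in $U$.

Choose $B$ with $Ke^{-2B}=1/8$, and let $\theta=B\epsilon$. We have $\E e^{-2\theta(\Pi_e(T)-T)}\le e^{2\theta^2T}=e^{8B^2}$. By \eqref{eq-K} and the Cauchy--Schwarz inequality,
$$
\E\big[|U|e^{-\theta(G-T)}\big]\le Ke^{-2B}+\pr(\mathcal G^c)^{1/2}e^{4B^2}.
$$
The constants $K$ and $B$ do not depend on $D$ or $\epsilon$. In view of \eqref{eq-bad}, we can fix $D$ large and then $\epsilon$ small, both depending only on $k$, so that
\begin{equation}\label{eq-contract}
\E\big[|U|e^{-\theta(G-T)}\big]\le1/4 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem-strong}}

Repeat the construction in each block $((b-1)T,bT]$, $b\ge1$, restarting all queues at $1/\epsilon$. This gives pairs $(U^b(e),G^b(e))$, $e\in\cC$, and different blocks are independent. Set
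$$
H_0(e)=0,\qquad H_b(e)=G^b(e)+\min_{g\in U^b(e)}H_{b-1}(g).
$$
By \eqref{eq-step}, $\hat c_e(bT)\ge H_b(e)$. This requires only the arrivals of the keys within $bD$ steps of $e$ along $\Gamma$, and there are at most $(k+1)^{bD}$ such keys.

Bound the exponential of the minimum by a sum over $U^b(e)$. Independence and \eqref{eq-contract} then give, by induction,
$$
\max_{e\in\cC}\E e^{-\theta(H_b(e)-bT)}\le4^{-b}.
$$
Hence $\pr\{H_b(e)\le bT+b/\theta\}\le(\exp(1)/4)^b$. Take $\varepsilon_k=1/(2\theta T)$ and $b=\lfloor t/T\rfloor$. For all $t$ above a constant depending on $k$ we have $bT+b/\theta\ge(1+\varepsilon_k)t$. Smaller $t$ are covered by increasing $C$. This proves the lemma, and with it part (i). $\Box$

\subsection{Proof of \eqref{eq-boundary}}
\label{sec-boundary}

For $g\in U_0$ let $Z_g(t)=\hat c_g(t)-Q_g(t)-at+aJ(t)$. Then
$$
Z_g(t)=[\hat c_g(t)-\Pi_g(t)]-1/\epsilon-aI_g(t)+aJ(t).
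$$
By \eqref{eq-own}, $Z_g$ is piecewise linear with non-negative jumps. Its right derivative is negative only when $g$ is the only key of $U_0$ with an empty queue.

Suppose this happens at a time $t\in[(i-1)L,iL)$ for some $g\in U_{i-1}$. Then $g$ is $i$-idle, so $\Gamma(g)\subset U_{i-1}$. By \eqref{eq-nbr}, some $f\in\Gamma(g)$ has $\hat c_f(t)\le\hat c_g(t)$. Also $Q_f(t)>0=Q_g(t)$. Thus $Z_f(t)<Z_g(t)$, and $g$ does not attain the minimum of $Z$ over $U_{i-1}$.

It follows that this minimum is non-decreasing on $[(i-1)L,iL]$. Since $U_i\subset U_{i-1}$, we obtain $Z_e(T)\ge\min_{g\in U_0}Z_g(0)$. Together with $Q_e(T)\ge0$, this gives \eqref{eq-boundary}. $\Box$

\subsection{Proof of part (ii)}

List the keys outside the core as $e_1,e_2,\ldots$, in the order of deletion. Key $e_i$ has a cell $v$ that belongs to no key other than $e_1,\ldots,e_i$. Just after another key $f$ increments $v$, we have $c_v=\hat c_f$. Considering the last such increment, we get
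$$
\Pi_{e_i}(t)\le\hat c_{e_i}(t)\le\sup_{s\le t}\Big[\max_{j<i}\hat c_{e_j}(s)+\Pi_{e_i}(t)-\Pi_{e_i}(s)\Big],
$$
where an empty maximum is $0$. Induction on $i$ and the strong law of large numbers finish the proof. $\Box$

\section{Proof of Theorem~\ref{th-transition}}
\label{sec-transition}

This proof uses Lemma~\ref{lem-strong}, together with the facts in Section~\ref{sec-mono}. We generate the balanced stream by giving each key $N$ independent uniform arrival times in $[0,N]$.

(i) First we show that there is $r>0$, depending only on $k$, such that for any hash sets, any $e\in\cC$ and any $N\ge1$,
\begin{equation}\label{eq-balanced}
\pr\{R_e\ge r\}\ge\max\Big\{1-Ce^{-\kappa N},\ \frac1{k+1}\Big\}.
\end{equation}

Give each key an independent Poisson process of rate $\rho=1-\varepsilon_k/4$ on $[0,N]$. If it has at most $N$ points, add uniform points to make $N$. Otherwise keep $N$ of its points at random, and call the key {\em defective}. The result is a balanced stream, and each key is defective with probability at most $e^{-\kappa N}$.

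Apply Lemma~\ref{lem-strong}, with time rescaled by $\rho$, at time $t=\zeta N$. The set $\mathcal D$ has at most $e^{C\zeta N}$ keys. We fix $\zeta=\zeta(k)\in(0,1)$ so small that the probability that $\mathcal D$ contains a defective key is exponentially small in $N$. The variable $o_e(t)$ is binomial with mean $t$. Hence, with probability at least $1-Ce^{-\kappa N}$,
$$
\hat c_e(t)\ge\rho(1+\varepsilon_k)t\ge(1+\varepsilon_k/2)t,\qquad o_e(t)\le(1+\varepsilon_k/4)t .
$$
By \eqref{eq-own}, this implies $R_e\ge\zeta\varepsilon_k/4$. The probability is at least $1/2$ when $N\ge N_0=N_0(k)$.

For any $N$, with probability at least $1/(k+1)$ the first arrival of $e$ comes after the first arrivals of all keys in $\Gamma(e)$. In that case \eqref{eq-nbr} and \eqref{eq-own} give $R_e\ge1/N$. So \eqref{eq-balanced} holds with $r=\min\{\zeta\varepsilon_k/4,\,1/N_0\}$.

Now let $W$ be the number of keys in $\cC$ with $R_e\ge r$. We claim that
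\begin{equation}\label{eq-W}
\lim_{n\to\infty}\ \sup_{N\ge1}\ \pr\Big\{W<\frac{|\cC|}{2(k+1)}\Big\}=0 .
\end{equation}
By \eqref{eq-balanced} and Markov's inequality applied to $|\cC|-W$, this probability is at most $2Ce^{-\kappa N}$ for every $n$. So it suffices to prove convergence for each fixed $N$.

Given the hash sets, $W$ has mean at least $|\cC|/(k+1)$. By Lemma~\ref{lem-local}, the event $\{R_e\ge r\}$ depends only on keys within distance $2N$ of $e$. The conditional variance of $W$ is therefore at most the number of ordered pairs of keys within distance $4N$. With independent hash sets, the expected number of paths of length $\ell$ from a given key is at most $(k^2\lambda)^\ell$. So the number of such pairs has mean $O(n)$, also after conditioning on distinctness. Chebyshev's inequality and \eqref{eq-coresize} give \eqref{eq-W}.

Since $\err_N\ge rW/m$, part (i) follows with $f_k=r/(2k(k+1))$.

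(ii) By \cite[Theorem 2]{FK}, when $\lambda<\lambda_k$ the relative error of a uniformly chosen key tends to $0$ in probability as $n,N\to\infty$. In a balanced stream, $R_e$ is at most the number of other keys adjacent to $e$. This number has bounded second moment. Hence the convergence holds in mean. $\Box$

\section{Mean-field limit}
\label{sec-mf}

\subsection{The limit does not spread}

Equation \eqref{eq-ode} says that $x_j(t)=\pr\{Y(t)\ge j\}$, where $Y$ starts at $0$ and jumps from $j$ to $j+1$ at rate $b_j(t)=kx_j(t)^{k-1}\le k$. In particular $\bar x(t)=\E Y(t)$ and $0\le\bar x'\le k$. The rate $b_j(t)$ is non-increasing in $j$. This is property (b).

\begin{lem}\label{lem-mf}
(i) $\mathrm{Var}\,Y(t)\le kt$.

(ii) Fix $\epsilon\in(0,1)$ and $A>0$, and let $J=\lceil\bar x(T)+\epsilon T\rceil+\lceil\epsilon T\rceil$. Then $x_J(T)\le e^{-AT}$ for all large $T$.
\end{lem}

{\em Proof.} For every real $\theta$, the function $j\mapsto(e^\theta-1)e^{\theta j}$ is non-decreasing, while $b_j$ is non-increasing. By Chebyshev's association inequality,
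$$
\frac{d}{dt}\E e^{\theta Y}=(e^\theta-1)\,\E[b_Ye^{\theta Y}]\le(e^\theta-1)\,\bar x'\,\E e^{\theta Y}.
$$
Therefore $\ln\E e^{\theta(Y(t)-\bar x(t))}\le(e^\theta-1-\theta)kt$. Letting $\theta\to0$ gives (i).

Taking $\theta=\epsilon/(2k)$ gives $x_{j_0}(T)\le e^{-\epsilon^2T/(4k)}$ for $j_0=\lceil\bar x(T)+\epsilon T\rceil$. So $kTx_{j_0}(T)\le1/2$ for large $T$. We continue by a layered induction in the manner of \cite{ABKU}. Since $x_{j+1}'\le kx_j^2$ and $x_j$ is non-decreasing in time, we have $kTx_{j+1}(T)\le(kTx_j(T))^2$. Hence $kTx_{j_0+i}(T)\le2^{-2^i}$, which implies (ii). $\Box$

\subsection{Approximation with fixed hash sets}
\label{sec-approx}

In the many-keys regime put $r_e=np_e/\mu$. The light keys have total rate $n$, and their maximal rate $r_{\max}$ tends to $0$. A {\em light process} is a counter process driven only by the light keys, in a Poisson stream with these rates, from an arbitrary initial state.

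For disjoint $A,B\subset V$ and $0\le i\le k$, let $w_i(A,B)$ be the total rate of the light keys with $i$ cells in $A$ and $k-i$ cells in $B$. Put $\eta=2\sqrt{r_{\max}}+k^2/n$, so that $\eta\to0$. Call the light hash sets {\em regular} if, for all such $A,B,i$,
\begin{equation}\label{eq-regular}
\left|\frac{w_i(A,B)}n-\binom ki\Big(\frac{|A|}n\Big)^i\Big(\frac{|B|}n\Big)^{k-i}\right|\le\eta .
\end{equation}
They are regular w.h.p. Indeed, the mean of $w_i(A,B)/n$ is within $k^2/n$ of the displayed product. The squares of the light rates sum to at most $nr_{\max}$. So, by Hoeffding's inequality, \eqref{eq-regular} fails with probability at most $2e^{-8n}$ for each of the $(k+1)3^n$ triples.

Let $\Lambda=2k^2$.

\begin{lem}\label{lem-approx}
Fix $T$ and $J$, and fix regular hash sets. Consider a light process with initial values in $\{-\infty,0,+\infty\}$, and let $X_j(t)$ be the fraction of counters that are at least $j$. Let $1\ge y_0\ge y_1\ge\cdots\ge0$ solve \eqref{eq-ode}, with $y_0$ constant. Then
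$$
\max_{0\le j\le J}\ \sup_{t\le T}|X_j(t)-y_j(t)|\le e^{\Lambda T}\max_{0\le j\le J}|X_j(0)-y_j(0)|+\xi ,
$$
where $\xi\ge0$ and $\E\xi\to0$ as $n\to\infty$, uniformly in the hash sets and the initial state.
\end{lem}

{\em Proof.} The fraction $X_0$ is constant. For $j\ge1$, the drift of $X_j$ is $n^{-1}\sum_iiw_i(A,B)$, where $A=\{v:c_v=j-1\}$ and $B=\{v:c_v\ge j\}$. By \eqref{eq-regular}, this is within $k^2\eta$ of $kX_{j-1}^{k-1}(X_{j-1}-X_j)$. The martingale part has jumps of size at most $k/n$, at total rate at most $n$. So its maximal modulus on $[0,T]$ has mean at most $2k\sqrt{T/n}$. The right side of \eqref{eq-ode} is $\Lambda$-Lipschitz in the maximum norm. Gronwall's inequality gives the result. $\Box$

\section{Proof of Theorem~\ref{th-waterfall}}
\label{sec-waterfall}

This proof uses Sections~\ref{sec-mono} and \ref{sec-mf}, and is independent of the results on the core. Lemma~\ref{lem-approx} covers only a bounded time interval, while the stream may be arbitrarily long. Informally, we follow one statistic for the top $\delta$-fraction of the counters and another for the bottom $\delta$-fraction. To bound the increment of either statistic over a block of time, we move the extreme counters to $\pm\infty$ and all others to a common level. The resulting bound holds for every initial state, so it can be iterated indefinitely.

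We now give the formal argument. We may assume $z\in\cH$, since moving $z$ there changes $\mu$ by a factor $1-o(1)$. Replace the stream by a Poisson stream with rates $r_e=np_e/\mu$. Its $M$-th arrival occurs at time $(1+o(1))M\mu/n$, in probability. Counters are monotone in time. So it suffices to show that $\gamma_k$ exists and that, for every sequence $t=t_n\to\infty$,
\begin{equation}\label{eq-goal}
\frac{\hat c_z(t)}{t\max\{r_z,\gamma_k\}}\to1\quad\mbox{in probability}.
\end{equation}
We condition on regular light hash sets. Let $\gamma_*$ and $\gamma^*$ be the lower and upper limits of $\bar x(T)/T$ as $T\to\infty$. Both lie in $[1,k]$, because $\bar x'\ge\sum_j(x_{j-1}^k-x_j^k)=1$.

\subsection{Two statistics}

For $\delta\in(0,1/4)$ let $h=\lfloor\delta n\rfloor$. Given a set $S$ of $h$ cells, define
$$
\Psi^+(c)=\min_{q\in\mathbb R}\Big\{q+\frac1h\sum_{v\notin S}(c_v-q)^+\Big\}.
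$$
This is the variational formula of \cite{RU} for the mean of the $h$ largest counters outside $S$. The minimum is attained at the $h$-th largest of them.

Next let $g(y)=\int_0^{y^+}\min\{\delta u,1\}\,du$, a quadratic function continued linearly, and define
$$
\Psi^-(c)=\max_{q\in\mathbb R}\Big\{q-\frac1h\sum_{v\in V}g(q-c_v)\Big\}.
$$
A maximizer $q$ satisfies $\sum_vg'(q-c_v)=h$. Therefore
\begin{equation}\label{eq-quantile}
\Psi^-(c)\le q,\qquad |\{v:c_v\le q-1/\delta\}|\le h .
\end{equation}

We claim the following two bounds for light processes. Each holds for all large $n$, uniformly in the regular hash sets and the initial state.

{\em Upper bound.} For each $\epsilon\in(0,1/2)$ there are $\delta<\epsilon^2$ and $T$ such that, for any $S$ and any initial state that is $+\infty$ on $S$ and finite elsewhere,
\begin{equation}\label{eq-upper}
\E\Psi^+(c(T))-\Psi^+(c(0))\le(\gamma_*+3\epsilon)T .
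\end{equation}

{\em Lower bound.} For each $\delta\in(0,1/4)$ there is $T$ such that, for any finite initial state,
\begin{equation}\label{eq-lower}
\E\Psi^-(c(T))-\Psi^-(c(0))\ge(\gamma^*-7k^2\delta)T .
\end{equation}

The proofs are in Sections~\ref{sec-upper} and \ref{sec-lower}. Both statistics are non-decreasing in time and change by at most $k/h$ at an arrival. Hence their increments over a block of length $T$ have conditional second moments bounded uniformly in $n$. Apply Doob's inequality to the centered block increments. For processes started with all finite counters at $0$, we find that w.h.p.
\begin{gather}
\Psi^+(c(s))<F(s):=(\gamma_*+3\epsilon)s+\epsilon t\quad\mbox{for all }s\le t,\label{eq-ceiling}\\
\Psi^-(c(t))\ge(\gamma^*-8k^2\delta)t,\label{eq-floor}
\end{gather}
in the two respective settings.

\subsection{The estimate of key $z$}

{\em From below.} By Lemma~\ref{lem-mono}, the counters dominate the light process started from $0$. That process is independent of $V_z$. By \eqref{eq-floor} and \eqref{eq-quantile}, with probability at least $1-k\delta-o(1)$ we have $\hat c_z(t)\ge(\gamma^*-8k^2\delta)t-1/\delta$. Also $\hat c_z(t)\ge\Pi_z(t)$. Moreover,
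\begin{equation}\label{eq-poisson}
\sup_{s\le t}|\Pi_z(s)-r_zs|=o(t\max\{r_z,1\})\quad\mbox{in probability},
\end{equation}
by Doob's inequality. Since $\delta$ is arbitrary,
\begin{equation}\label{eq-below}
\hat c_z(t)\ge(1-o(1))\,t\max\{r_z,\gamma^*\}\quad\mbox{in probability}.
\end{equation}

{\em From above.} Fix $\epsilon$, and take $\delta$ and $T$ as in \eqref{eq-upper}. Let $S$ consist of all cells of heavy keys, completed by uniformly random cells to size $h$. Let $c^+$ be the light process started from $+\infty$ on $S$ and $0$ elsewhere. Heavy arrivals would not affect $c^+$, so $c\le c^+$ by Lemma~\ref{lem-mono}.

Choose $v$ uniformly from $V_z$. W.h.p.\ it belongs to no other heavy key. By symmetry, given $S$, the light hash sets and the light arrivals, $v$ is uniform on $S$.

Let $B(s)=\{u:c^+_u(s-)\ge F(s)\}$. On the event \eqref{eq-ceiling}, $|B(s)|\le2h$ for all $s\le t$. For a cell $u$, let $W_u$ count the light arrivals at times $s\le t$ for which $|B(s)|\le2h$ and the hash set contains $u$ and lies in $B(s)$. By \eqref{eq-regular},
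$$
\E\sum_uW_u\le knt\big((2\delta)^k+\eta\big).
$$
Hence $\E W_v\le5k\delta t$ for large $n$. Since $\delta<\epsilon^2$, we get $\pr\{W_v>\epsilon t\}\le5k\epsilon$.

Let $\sigma$ be the last time in $[0,t]$ at which $c_v$ is incremented from a value below the current value of $F$, with $\sigma=0$ if there is none. Then $c_v(\sigma)\le F(\sigma)+1$. If a light key increments $v$ at a later time $s$, all its counters are at least $c_v(s-)\ge F(s)$. So its hash set lies in $B(s)$. Therefore, w.h.p.,
$$
\hat c_z(t)\le c_v(t)\le F(\sigma)+1+\Pi_z(t)-\Pi_z(\sigma)+W_v .
$$
By \eqref{eq-poisson}, with probability at least $1-5k\epsilon-o(1)$ the right side is at most
$$
t\max\{r_z,\gamma_*+3\epsilon\}+2\epsilon t+o(t\max\{r_z,1\}).
$$
Since $\epsilon$ is arbitrary,
\begin{equation}\label{eq-above}
\hat c_z(t)\le(1+o(1))\,t\max\{r_z,\gamma_*\}\quad\mbox{in probability}.
\end{equation}

Apply \eqref{eq-below} and \eqref{eq-above} to $n^2$ equally likely keys and one further key $z$ with $p_z=0$. This gives $\gamma^*\le\gamma_*$, so $\gamma_k$ exists. The two bounds now give \eqref{eq-goal} in general. $\Box$

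\subsection{Proof of \eqref{eq-upper}}
\label{sec-upper}

Choose a large $T$ with $\bar x(T)\le(\gamma_*+\epsilon/2)T$. Let $\delta=e^{-4\Lambda T}$, and let $J$ be as in Lemma~\ref{lem-mf}(ii). For $T$ large we have $\delta<\epsilon^2$ and $x_J(T)\le\delta$.

By an integer shift, assume that the $h$-th largest counter outside $S$ is initially $0$. Then $\Psi^+(c(0))=h^{-1}\sum_{v\notin S}c_v(0)^+$. Let $W$ be the number of arrivals in $[0,T]$ that find all their counters at level $J$ or higher. Only these arrivals can increase $\sum_{v\notin S}(c_v-J)^+$. Taking $q=J$ in the definition of $\Psi^+(c(T))$, we get
\begin{equation}\label{eq-overflow}
\Psi^+(c(T))\le J+\Psi^+(c(0))+kW/h .
\end{equation}

Dominate $c$ by the light process started from $+\infty$ on the cells with $c_v(0)>0$, of which there are at most $2h$, and from $0$ elsewhere. Let $X_j$ refer to this process. Lemma~\ref{lem-approx} with $y=x$ gives
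$$
X_J(T)\le\delta+2\delta e^{\Lambda T}+\xi\le3\delta^{3/4}+\xi .
$$
As $X_J\le1$ and $k\ge2$, it follows that $\E X_J(T)^k\le9\delta^{3/2}+o(1)$. By \eqref{eq-regular}, and because $X_J$ is non-decreasing,
$$
\frac kh\,\E W\le\frac{knT}h\big(\E X_J(T)^k+\eta\big)\le9kT\sqrt\delta+o(1).
$$
This is at most $1$ if $T$, and then $n$, is large. By \eqref{eq-overflow}, the mean increment of $\Psi^+$ is at most $J+1\le\bar x(T)+2\epsilon T+3$. For large $T$ this implies \eqref{eq-upper}. $\Box$

\subsection{Proof of \eqref{eq-lower}}
\label{sec-lower}

Let $q$ be a maximizer in the definition of $\Psi^-(c(0))$. By an integer shift, assume $1/\delta\le q<1/\delta+1$. By \eqref{eq-quantile}, at most $h$ counters are negative. So $c$ dominates a light process started from $-\infty$ on exactly $h$ cells and from $0$ elsewhere. Let $X_j$ refer to this process.

Put $\beta=(1-\delta)^{k-1}$. By homogeneity, $y_j(s)=(1-\delta)x_j(\beta s)$ solves \eqref{eq-ode}. For $s\le T$ define the moving boundary and the set of lagging cells by
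$$
\ell(s)=\bar x(\beta s)-\sqrt{kT/\delta},\qquad A(s)=\{v:c_v(s)<\ell(s)\}.
$$
Then $0\le\ell'\le k$. By Lemma~\ref{lem-mf}(i), $\pr\{Y(\beta s)<\ell(s)\}\le\delta$. Thus $1-y_j(s)\le2\delta$ for $j=\lceil\ell(s)\rceil^+\le kT+1$. Lemma~\ref{lem-approx} yields
\begin{equation}\label{eq-few}
\sup_{s\le T}|A(s)|/n\le2\delta+\xi',\qquad \E\xi'\to0 .
\end{equation}

Consider the Lyapunov function $\Phi(s)=\sum_vg(\ell(s)-c_v(s))$. Let $b_v$ be the current rate at which $c_v$ is incremented. We have $0\le g'\le1$ and
$$
g(y-1)-g(y)\le\min\{0,\ -g'(y)+\delta/2\}.
$$
Only cells in $A=A(s)$ contribute to the drift of $\Phi$, and replacing $b_v$ by $\min\{b_v,k\}$ can only increase it. So the drift is at most
$$
\sum_{v\in A}(k-b_v)^++k\delta|A|/2 .
$$

Let $A'=\{v\in A:b_v<k\}$. A key with exactly one cell in $A$ increments that cell when it arrives. Hence, by \eqref{eq-regular},
$$
\sum_{v\in A'}b_v\ge w_1(A',V\setminus A)\ge k|A'|(1-|A|/n)^{k-1}-\eta n .
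$$
The drift of $\Phi$ is therefore at most $k^2|A|^2/n+k\delta|A|/2+\eta n$. By \eqref{eq-few}, its mean is at most $n(4k^2\delta^2+k\delta^2+o(1))$. For large $n$ we conclude that
$$
h^{-1}\big(\E\Phi(T)-\Phi(0)\big)\le5k^2\delta T .
$$

Since $\ell(0)\le q$, we have $\Psi^-(c(0))\le q-\Phi(0)/h$. Also $\Psi^-(c(T))\ge\ell(T)-\Phi(T)/h$, and $\bar x(\beta T)\ge\bar x(T)-k^2\delta T$. So the mean increment of $\Psi^-$ is at least
$$
\bar x(T)-6k^2\delta T-\sqrt{kT/\delta}-1/\delta-1 .
$$
Choosing $T$ large, with $\bar x(T)/T$ close to $\gamma^*$, gives \eqref{eq-lower}. $\Box$

\section{Proof of Theorem~\ref{th-gamma}}
\label{sec-gamma}

This proof uses only Lemma~\ref{lem-mf}(i) and the existence of $\gamma_k$. The bound $\gamma_k\ge1$ was noted in Section~\ref{sec-waterfall}.

Let $\varphi$ be smooth on $[0,1]$, with $\varphi(0)=0$ and $\varphi(1)=1$. Then $|\varphi(y)-y|$ is at most a constant times $y(1-y)$. If $Y'$ is an independent copy of $Y$, then
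$$
\sum_jx_j(1-x_j)=\tfrac12\E|Y-Y'|\le\sqrt{kt}.
$$
Hence $G(t)=\sum_{j\ge1}\varphi(x_j(t))$ satisfies $G(t)/t\to\gamma_k$. Any bound on
$$
G'=k\sum_{j\ge1}\varphi'(x_j)\,x_{j-1}^{k-1}(x_{j-1}-x_j)
$$
that is uniform in $t$ is therefore a bound on $\gamma_k$.

Take $\varphi(y)=y^k$. By the inequality of arithmetic and geometric means,
$$
(2k-1)(x_{j-1}x_j)^{k-1}(x_{j-1}-x_j)\le x_{j-1}^{2k-1}-x_j^{2k-1}.
$$
Summing over $j$ gives $G'\le k^2/(2k-1)$.

Next, for $b>0$ take $\varphi'(y)=[(1-y+b)\ln(1+1/b)]^{-1}$, and write $u_j=1-x_j$. Then
$$
G'=\frac{k\,\Sigma}{\ln(1+1/b)},\qquad
\Sigma=\sum_{j\ge1}(1-u_{j-1})^{k-1}\,\frac{u_j-u_{j-1}}{u_j+b}.
$$
The sequence $u_j$ increases from $u_0=0$ to $1$. Given $s\in(0,1)$, split the sum at the first index with $u_j>s$. The terms up to and including that index give the lower bound below. The terms before it, at it and after it give the three terms of the upper bound:
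$$
(1-s)^{k-1}\frac{s}{s+b}\ \le\ \Sigma\ \le\ \frac sb+1+(1-s)^{k-1}\ln(1+1/b).
$$
With $s=1/(k\ln k)$ and $b=s/\ln k$, the lower bound tends to $1$ as $k\to\infty$. With $s=2\ln\ln k/(k-1)$ and $b=(\ln k)/k$, the upper bound tends to $1$. In both cases $\ln(1+1/b)\sim\ln k$. Hence $\gamma_k\sim k/\ln k$. $\Box$

\end{document}
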